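\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bP}{\mathrm P}
\newcommand{\bE}{\mathrm E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title{Minimal harmonic functions for a lamplighter with integer lamps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the positive harmonic functions of simple random walk on the wreath product $\Z\wr\Z$ with its standard generators. Every non-constant minimal harmonic function sends the lamplighter to one end of the line and leaves behind a deterministic lamp configuration $\xi$. We show that the minimal functions with a given $\xi$ are in bijection with the \emph{extremal Gibbs measures} of an explicit one-dimensional system of local times that satisfy a growth condition.

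In the known examples with finite lamps, each configuration carries exactly one minimal function. With integer lamps both existence and uniqueness fail. Existence is governed by an \emph{integral test}: for monotone $|\xi|$ growing at most like a sublinear power, it holds if and only if $\sum_y(1+\xi_y^2)^{-1}=\infty$. Uniqueness is destroyed by a \emph{phase transition}: it holds when $\xi_y=o(\log y/\log\log y)$, and fails for some configuration with $\xi_y=O(\log y)$.

The proofs rest on the Ray--Knight description of local times and on total positivity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The positive harmonic functions on a Cayley graph form a cone. Its extreme rays, the \emph{minimal} harmonic functions, make up the minimal Martin boundary. For symmetric walks on nilpotent groups the cone contains only constants (Margulis~\cite{Ma}). On groups of exponential growth it always contains more (Bougerol and \'Elie~\cite{BE} for polycyclic groups, Amir and Kozma~\cite{AK} in general). Finding \emph{all} its elements is much harder, and for solvable groups of exponential growth few cases are understood; see Woess~\cite[Section~6]{W05}.

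The main solved case is the lamplighter group $\Z_q\wr\Z$. Woess~\cite{W05} and Brofferio and Woess~\cite{BW05,BW06} treat walks adapted to a Cayley graph of this group that is a horocyclic product of two trees. For simple random walk on that graph there is, besides the constant, exactly one minimal function for each end of $\Z$ and each lamp configuration that can be left behind on the way to that end. As noted in \cite{W05}, the method does not cover the standard generators. We know of no description for a wreath product with an infinite lamp group.

Here we treat $\Z\wr\Z$ with its standard generators. The finite case suggests three questions:
\begin{itemize}
\item[(1)] Does every non-constant minimal function have a limit configuration?
\item[(2)] Does every configuration occur?
\item[(3)] Does the configuration determine the function?
\end{itemize}
The answers turn out to be yes, no and no. We identify the data that replace the configuration, and we locate the growth rates at which (2) and (3) break down.

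Section~\ref{ss:model} sets up the model. The results are stated in Sections~\ref{ss:class}--\ref{ss:count} and discussed in Section~\ref{ss:disc}. Sections~\ref{s:rep}--\ref{s:pt} contain the proofs, and Appendix~\ref{app} collects estimates for the heat kernel of a single lamp.

\subsection{Model and notation}\label{ss:model}

The group $G=\Z\wr\Z$ consists of the pairs $g=(\eta,x)$, where $x\in\Z$ is the position of the lamplighter and $\eta\colon\Z\to\Z$ is finitely supported. The identity is $e=(0,0)$. The neighbours of $(\eta,x)$ are $(\eta,x\pm1)$ and $(\eta\pm\delta_x,x)$. A function is \emph{harmonic} if its value at each point is the average over the four neighbours. Let $\cH$ be the convex set of positive harmonic functions with $h(e)=1$, and let $\cM$ be the set of its extreme points.

Let $Z_t=(\eta_t,X_t)$ be the continuous-time walk that crosses each edge at rate $1$, with law $\bP_g$ when started at $g$. For $h\in\cH$, the \emph{$h$-process} $\bP^h_g$ jumps from $g'$ to a neighbour $g''$ at rate $h(g'')/h(g')$. Equivalently, for every stopping time $\sigma$ and every event $E\subset\{\sigma<\infty\}$ determined by time $\sigma$,
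\begin{equation}\label{doob}
\bP_g^h(E)=\bE_g[h(Z_\sigma);E]/h(g).
\end{equation}
We use two standard facts \cite{Dy}, \cite[Section~24]{W00}. First, each $h\in\cH$ is a mixture of elements of $\cM$, and $\bP_e^h$ is the corresponding mixture. Second, if $h\in\cM$, then shift-invariant random variables are a.s.\ constant under $\bP^h_g$, with a value that does not depend on $g$.

For $\xi\in\Z^\Z$ vanishing near $-\infty$, put
\[
\cH_\xi=\big\{h\in\cH\colon \bP_e^h(X_t\to+\infty,\ \eta_t\to\xi\text{ pointwise})=1\big\},
\qquad \cM_\xi=\cM\cap\cH_\xi .
\]
Then $\cH_\xi$ is a face of $\cH$, and each of its elements is a mixture of elements of $\cM_\xi$. Write $\cM_\xi^-$ for the image of $\cM_\xi$ under the reflection of $\Z$.

\subsection{Theorems: classification}\label{ss:class}

\begin{theorem}\label{t:tri}
$\cM$ is the disjoint union of $\{1\}$, the sets $\cM_\xi$ and the sets $\cM^-_\xi$.
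\end{theorem}

Adding a finitely supported configuration is a graph automorphism, which changes $\xi$ accordingly. So from now on \emph{we assume that $\xi_y=0$ for $y\le0$}. With $I_k$ the modified Bessel function, define
\[
q_t(k)=e^{-2t}I_{|k|}(2t),\qquad K(s,t)=e^{-s-t}I_0(2\sqrt{st}).
\]
Here $q_t$ is the law of a lamp at which the lamplighter has spent time $t$, and $K$ is a symmetric probability kernel on $[0,\infty)$.

For $n\ge0$, let $G_n$ be the set of $(\eta,x)$ with $x\le n$ and $\eta_y=0$ for $y>n$. For $g\in G_n$ and $s>0$, let $Q^n_{g,s}$ be the law of the walk started at $g$, with the jumps from $n$ to $n+1$ suppressed, and stopped when it has spent time $s$ at site $n$. Put
\[
H_n(g,s)=Q^n_{g,s}\big(\text{the final lamps agree with $\xi$ on $(-\infty,n]$}\big),\qquad v_n(s)=H_n(e,s).
\]
The function $v_0$ does not depend on $\xi$. For $t\ge0$, let $\nu_{n,t}$ be the law of $(T_0,\dots,T_n)\in(0,\infty)^{n+1}$ with density proportional to
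\begin{equation}\label{spec}
v_0(T_0)\prod_{y=1}^n q_{T_y}(\xi_y)\prod_{y=0}^nK(T_y,T_{y+1}),\qquad T_{n+1}=t .
\end{equation}
A \emph{Gibbs measure} for $\xi$ is a law $\nu$ of $T=(T_y)_{y\ge0}$ under which, for each $n$, the conditional law of $(T_0,\dots,T_n)$ given $(T_y)_{y>n}$ is $\nu_{n,T_{n+1}}$. We call $\nu$ \emph{narrow} if
\begin{equation}\label{narrow}
\sum_{y\ge0}\frac1{1+\sqrt{T_yT_{y+1}}}=\infty\qquad\nu\text{-a.s.}
\end{equation}
Finally, $\sigma_n$ denotes the first time at which $X_t=n$.

\begin{theorem}\label{t:class}
{\rm(1)} The formula
\begin{equation}\label{hnu}
h_\nu(g)=\int\frac{H_n(g,T_n)}{v_n(T_n)}\,\nu(\dd T),\qquad g\in G_n,
\end{equation}
defines an affine bijection from the narrow Gibbs measures onto $\cH_\xi$. Its inverse sends $h$ to the law of the total local times of $X$ under $\bP^h_e$. In particular, $\cM_\xi$ corresponds to the narrow extremal Gibbs measures.\\
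{\rm(2)} These measures are totally ordered by stochastic domination.\\
{\rm(3)} $\cM_\xi\neq\emptyset$ if and only if $\nu_{n,0}$ converges to a narrow Gibbs measure $\nu_{\min}$. In that case $\nu_{\min}$ is the least element, and with $g_n=(\xi1_{[1,n]},n+1)$,
\[
h_{\nu_{\min}}(g)=\lim_{n\to\infty}\frac{\bP_g(Z_{\sigma_{n+1}}=g_n)}{\bP_e(Z_{\sigma_{n+1}}=g_n)} .
\]
\end{theorem}

\subsection{Theorems: existence and uniqueness}\label{ss:count}

Let $\xi^*_y=\max\{1,|\xi_1|,\dots,|\xi_y|\}$.

\begin{theorem}\label{t:exist}
{\rm(1)} If $\sum_{y\ge1}(1+\xi_y^2)^{-1}<\infty$, then $\cM_\xi=\emptyset$.\\
{\rm(2)} If $\sum_{y\ge1}(\xi_y^*)^{-2}=\infty$ and $\xi_y=O(y^\gamma)$ for some $\gamma<1$, then $\cM_\xi\ne\emptyset$.\\
{\rm(3)} If $|\xi_y|\le|\xi'_y|$ for all $y$ and $\cM_{\xi'}\ne\emptyset$, then $\cM_\xi\ne\emptyset$.
\end{theorem}

When $|\xi_y|$ is non-decreasing and $O(y^\gamma)$, parts (1) and (2) are complementary. For instance, $\xi_y=\lfloor\sqrt y\,(\log(y+1))^\alpha\rfloor$ occurs if and only if $\alpha\le\frac12$.

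\begin{theorem}\label{t:unique}
{\rm(1)} If $\xi_y=o(\log y/\log\log y)$, then $\cM_\xi$ has exactly one element.\\
{\rm(2)} There is a $\xi$ with $\xi_y=O(\log y)$ for which $\cM_\xi$ has at least two elements.
\end{theorem}

\subsection{Discussion}\label{ss:disc}

\step{1.}
For bounded harmonic functions, the limit configuration is known to be the whole story on many wreath products; see Kaimanovich and Vershik~\cite{KV} and Lyons and Peres~\cite{LP}. Theorem~\ref{t:unique}(2) shows that this principle fails for positive harmonic functions on $\Z\wr\Z$. No parametrisation of $\cM$ by limit configurations alone is possible, which is why Gibbs measures appear in Theorem~\ref{t:class}.

\step{2.}
The integral test has a simple heuristic explanation. The time $t$ that maximises $q_t(\xi_y)$ is of order $\xi_y^2$, so we expect $T_y\asymp\xi_y^2$ for regular $\xi$. If these times grow too fast, then part of the local time near the origin is collected only ``after the lamplighter has reached infinity'', and the lamps stop short of $\xi$. Lemma~\ref{l:late} shows that \eqref{narrow} is exactly the condition that prevents this.

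\step{3.}
The configuration in Theorem~\ref{t:unique}(2) consists of long stretches of large lamps, separated by short gaps. At each gap the local time is either high or low, and neighbouring gaps strongly prefer to agree. The system resembles an Ising chain with growing couplings, which is a classical example of a one-dimensional phase transition (Georgii~\cite[Section~6.1]{Ge}). There is no spin-flip symmetry here, so the two phases have to be balanced by hand, gap after gap.

\step{4.}
The Markov property of local times goes back to Knight~\cite{Kn}. Its use to write a weight depending on local times as a product of transfer operators comes from one-dimensional polymers: see Greven and den Hollander~\cite{GH}, Caravenna, den Hollander, P\'etr\'elis and Poisat~\cite{CHPP} for weights obtained by averaging over variables attached to the walk, and Liu~\cite{Liu} for continuous time. Those papers study powers of a fixed operator, while our operators change from site to site. We also use total positivity (Karlin~\cite{Ka}), the argument of Choquet and Deny~\cite{CD} in Section~\ref{ss:tri}, and Aubry's crossing argument~\cite{AL} in Section~\ref{ss:prop}.

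\step{5.}
Theorem~\ref{t:class} covers every $\xi$, but we have no formula for the cardinality of $\cM_\xi$ in general. In particular, we do not know whether the factor $\log\log y$ in Theorem~\ref{t:unique}(1) is needed, nor whether monotone configurations carry at most one minimal function. We do not treat the non-minimal part of the Martin boundary, or other generating sets.

\section{Gibbs representation of the harmonic functions}\label{s:rep}

Theorem~\ref{t:tri} is proved in Section~\ref{ss:tri}. Section~\ref{ss:RK} describes the local times, Section~\ref{ss:bij} establishes the bijection, and Section~\ref{ss:mono} deals with the order structure.

\subsection{Limit configurations}\label{ss:tri}

Let $h\in\cM$. The $h$-process has total jump rate $4$, and each of its jump rates is at least $\frac14$. Hence, almost surely, either $X_t\to+\infty$, or $X_t\to-\infty$, or $X$ visits every site at arbitrarily large times. These events are invariant, so one of them has probability one from every starting point. In the first case $\lim_t\eta_t$ exists and vanishes near $-\infty$. It is invariant, hence constant, and so $h\in\cM_\xi$ for some $\xi$. The second case is symmetric.

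In the third case, fix $y$ and put $h^y(\eta,x)=h(\eta+\delta_y,x)$. This is a multiple of a minimal function, and $h^y\ge\frac14h$ on $\{x=y\}$. Since $\bP_g^h(\sigma_y<\infty)=1$, \eqref{doob} gives
\[
h^y(g)\ge\bE_g[h^y(Z_{\sigma_y})]\ge\tfrac14\bE_g[h(Z_{\sigma_y})]=\tfrac14h(g).
\]
By minimality, $h^y$ is proportional to $h$. Thus $h(\eta,x)=\exp(\sum_y\theta_y\eta_y)\,u(x)$, and harmonicity reads
\[
u(x+1)+u(x-1)-2u(x)=2(1-\cosh\theta_x)\,u(x).
\]
So $u$ is positive and concave on $\Z$, hence constant. Then $\theta\equiv0$ and $h=1$.

Conversely, $X$ is recurrent under $\bP_e$. Therefore $1$ is a mixture of minimal functions of the third kind, and so $1\in\cM$. \qed

\subsection{Markov property of the local times}\label{ss:RK}

Attach to each site $y$ two Poisson processes $\Pi_y^\pm$ of rate $1$ and a random walk for its lamp, all independent and all run with the local time of $X$ at $y$. The lamplighter jumps from $y$ to $y\pm1$ at the points of $\Pi_y^\pm$. The \emph{trace} of a path on $G_n$ is obtained by deleting the time spent, and the lamps located, to the right of $n$. It is driven only by $\Pi_n^-$, the $\Pi_y^\pm$ with $y<n$, and the lamp walks at sites $y\le n$.

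Consider $Q^{n+1}_{g,t}$ with $g\in G_n$. The number $N_n$ of jumps from $n+1$ to $n$ is the number of points of $\Pi^-_{n+1}$ in $[0,t]$. The local time $T_n$ at $n$ is the $(N_n+1)$-th point of $\Pi_n^+$. So $(N_n,T_n)$ has density
\begin{equation}\label{Kk}
K_k(s,t)=e^{-s-t}\frac{(st)^k}{(k!)^2},\qquad\text{with}\quad\sum_{k\ge0}K_k=K .
\end{equation}
Given $(N_n,T_n)$, the trace on $G_n$ has law $Q^n_{g,T_n}$ and is independent of lamp $n+1$. Consequently,
\begin{equation}\label{rec}
H_{n+1}(g,t)=q_t(\xi_{n+1})\int_0^\infty H_n(g,s)K(s,t)\,\dd s .
\end{equation}
Let $\bar Q^n_s$ be $Q^n_{e,s}$ conditioned on the final lamps agreeing with $\xi$ on $(-\infty,n]$. By iteration, under $\bar Q^{n+1}_t$:
\begin{itemize}
\item the local times $(T_0,\dots,T_n)$ have law $\nu_{n,t}$;
\item given $T_n$, the trace on $G_n$ has law $\bar Q^n_{T_n}$;
\item given the local times, the $N_y$ are independent with laws $k\mapsto K_k(T_y,T_{y+1})/K(T_y,T_{y+1})$.
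\end{itemize}
We adjoin such variables $N_y$ to every measure on local times. Throughout, we write
\[
r_y=\sqrt{T_y},\qquad w_y=r_yr_{y+1},\qquad \beta_k=I_{k+1}/I_k .
\]
Summing the series for $I_0$ and $I_1$ gives
\begin{equation}\label{Nmom}
\bE[N_y\mid T]=w_y\beta_0(2w_y),\qquad
\bE\Big[\frac1{N_y+1}\,\Big|\,T\Big]=\kappa(w_y),\quad\text{where }\kappa(w)=\frac{\beta_0(2w)}{w}.
\end{equation}
For $w>0$ we have $\kappa(w)<1$, and $\frac1{1+w}\le\kappa(w)\le\frac2{1+w}$ by \eqref{amos}.

\begin{lemma}\label{l:late}
Under $\bar Q^n_s$, let $R_y^n$ be the local time at $y\in[0,n]$ collected after $\sigma_n$. Then
\[
\bE[R^n_y/T_y\mid T]=\prod_{z=y}^{n-1}\big(1-\kappa(w_z)\big).
\]
\end{lemma}

\begin{proof}
Condition on all $T_z$ and $N_z$. The points of $\Pi^-_{z+1}$ in $(0,T_{z+1})$ and the points of $\Pi_z^+$ in $(0,T_z)$, $0\le z<n$, then form independent uniform samples of size $N_z$. The conditioning on the lamps does not alter this, because its probability depends on these clocks only through $T$.

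Put $p_z=R_z^n/T_z$, so that $p_n=1$. Given $p_{z+1}$, the number $N'$ of jumps from $z+1$ to $z$ after $\sigma_n$ is binomial with parameters $N_z$ and $p_{z+1}$. The local time at $z$ before $\sigma_n$ is the $(N_z-N'+1)$-th point of $\Pi_z^+$, which has mean $T_z(N_z-N'+1)/(N_z+1)$. So $p_z$ has conditional mean $p_{z+1}N_z/(N_z+1)$. Iterate, and average over the $N_z$ using \eqref{Nmom}.
\end{proof}

The product tends to zero as $n\to\infty$ precisely when the series in \eqref{narrow} diverges.

\subsection{The bijection}\label{ss:bij}

We prove Theorem~\ref{t:class}(1) in three steps.

\step{1.}
Let $\nu$ be any Gibbs measure. Given $T_{n+1}=t$, the density of $T_n$ is proportional to $v_n(s)K(s,t)$. So, by \eqref{rec}, the right-hand side of \eqref{hnu} does not depend on $n$. Conditioning on the first jump shows that $H_n(\cdot,s)$ is harmonic at the points of $G_{n-1}$. Hence $h_\nu\colon G\to[0,\infty]$ has the mean value property. As $h_\nu(e)=1$, it belongs to $\cH$.

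By Section~\ref{ss:RK} and the Kolmogorov extension theorem, we can construct $T$ with law $\nu$ together with paths $(W^n)_{n\ge0}$ such that
\begin{equation}\label{proj}
\begin{gathered}
W^n\text{ is the trace of }W^{n+1}\text{ on }G_n,\\
\text{given }(T_m)_{m\ge n},\text{ the path }W^n\text{ has law }\bar Q^n_{T_n}.
\end{gathered}
\end{equation}
The paths $W^n$ stopped at $\sigma_n$ extend one another, and so define a path $Z$. By the strong Markov property, an event $E$ determined by $Z$ up to time $\sigma_n$ has probability
\[
\int\frac{\bE_e[H_n(Z_{\sigma_n},T_n);E]}{v_n(T_n)}\,\nu(\dd T)=\bE_e[h_\nu(Z_{\sigma_n});E].
\]
Thus $Z$ has law $\bP_e^{h_\nu}$. Its total local time at $y\ge0$ is $T_y-\lim_nR_y^n$. By Lemma~\ref{l:late}, this equals $T_y$ a.s.\ for all $y$ if and only if $\nu$ is narrow.

\step{2.}
Suppose that $\nu$ is narrow. Then the trace of $Z$ on $G_y$ is all of $W^y$, which has finitely many jumps and ends with the lamps $\xi$. As this holds for all $y$, we get $X_t\to+\infty$ and $\eta_t\to\xi$. So $h_\nu\in\cH_\xi$, and $\nu$ is the law of the local times under $\bP_e^{h_\nu}$. In particular, $\nu\mapsto h_\nu$ is injective on narrow measures.

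\step{3.}
Let $h\in\cH_\xi$ and $0\le n\le m<p$. Stop the walk at $\sigma_p$. Under $\bP_e$, the local times at $n,\dots,m$ and the lamps to the right of $n$ are functions of clocks and lamp walks that do not drive the trace on $G_n$. Given these clocks and walks, the trace has law $Q^n_{e,s}$, with $s$ the local time at $n$. The density $h(Z_{\sigma_p})$ in \eqref{doob} depends on the trace only through its final lamps. So under $\bP_e^h$, given the local times at $n,\dots,m$ and given that $\eta_{\sigma_p}=\xi$ on $(-\infty,n]$, the trace has law $\bar Q^n_s$.

Almost surely under $\bP_e^h$, for all large $p$ this last event holds, and the trace and the local times have their final values. Letting $p\to\infty$ and then $m\to\infty$, we find that the total local times and the full traces satisfy \eqref{proj}. Hence the law $\nu$ of the local times is a Gibbs measure. By Step~1, $h=h_\nu$ and $\nu$ is narrow.

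The map $\nu\mapsto h_\nu$ is affine, and the narrow measures form a face of the set of Gibbs measures. This gives the claim about $\cM_\xi$. \qed

\subsection{Monotonicity}\label{ss:mono}

For positive functions on $(0,\infty)$, write $f\preceq f'$ when $f'/f$ is non-decreasing. Since $\beta_0$ is increasing, $K(\cdot,t)\preceq K(\cdot,t')$ for $t\le t'$. As is standard \cite{Ka}, it follows that $f\preceq f'$ implies $Kf\preceq Kf'$.

\begin{lemma}\label{l:mono}
Consider a law with density proportional to $\prod_yK(T_y,T_{y+1})\prod_yu_y(T_y)$ on a finite interval of sites. If each $u_y$ is replaced by some $u_y'\succeq u_y$, then every one-site marginal density increases for $\preceq$, and the law increases stochastically.
\end{lemma}

\begin{proof}
The marginal density at $y$ is the product of $u_y$, an integral over the sites to the left, and an integral over the sites to the right. All three increase for $\preceq$. The same applies to the conditional density of $T_y$ given $T_{y+1}$, which also increases with $T_{y+1}$. Sampling from right to left gives a monotone coupling.
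\end{proof}

The following operations therefore increase the local times stochastically:
\begin{itemize}
\item raising a boundary value;
\item raising some $|\xi_y|$, by \eqref{qmono};
\item replacing $v_0$ by $1$.
\end{itemize}
For the last one, note that $v_0(s)$ is the mean of a product of factors $q_t(0)$ evaluated at local times that increase with $s$. So $v_0$ is non-increasing.

\begin{proof}[Proof of Theorem~{\rm\ref{t:class}(2,3)} and Theorem~{\rm\ref{t:exist}(3)}]
An extremal Gibbs measure $\nu$ is tail trivial \cite[Theorem~7.7]{Ge}. By backward martingale convergence,
\begin{equation}\label{limit}
\nu_{n,T_{n+1}}\to\nu\qquad\text{for $\nu$-a.e.\ }T .
\end{equation}
Given two extremal measures, choose such sequences $T$ and $T'$. One of $T_n\le T_n'$ and $T_n\ge T'_n$ holds infinitely often, so the two measures are ordered.

The map $t\mapsto\nu_{m,t}$ is continuous in total variation on $[0,\infty)$. Hence any limit point of a tight sequence $\nu_{n,t_n}$ is a Gibbs measure. The laws $\nu_{n,0}$ increase with $n$ and lie below every Gibbs measure. So if a Gibbs measure exists, then they converge to a least one, $\nu_{\min}$, which is extremal. The event in \eqref{narrow} is decreasing, so $\nu_{\min}$ is narrow as soon as some Gibbs measure is. In the same way, a narrow Gibbs measure for $\xi'$ dominates the laws $\nu_{n,0}$ for $\xi$ when $|\xi|\le|\xi'|$. This proves Theorem~\ref{t:exist}(3).

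Finally, $\bP_g(Z_{\sigma_{n+1}}=g_n)=\int H_n(g,s)K(s,0)\,\dd s$. By \eqref{rec}, the ratio in Theorem~\ref{t:class}(3) is the mean of $H_m(g,T_m)/v_m(T_m)$ under $\nu_{n,0}$, for any fixed large $m\le n$. This function is bounded, because $H_m(\cdot,s)$ is harmonic along a path from $e$ to $g$. Its conditional mean given $T_{m+1}$ is therefore bounded and continuous, and we can let $n\to\infty$.
\end{proof}

\section{Existence and uniqueness: proof of the theorems}\label{s:eu}

Section~\ref{ss:non} proves Theorem~\ref{t:exist}(1) by integration by parts. Section~\ref{ss:ex} bounds the local times from above and deduces Theorem~\ref{t:exist}(2). Section~\ref{ss:un} proves Theorem~\ref{t:unique}(1). The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Non-existence}\label{ss:non}

Let $\psi_k(t)=\partial_t\log q_t(k)$. The heat equation gives
\[
\psi_k(t)+2=\frac{q_t(k-1)+q_t(k+1)}{q_t(k)}>0 .
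\]
Fix $y\ge1$ with $\xi_y\neq0$. Given all $N_z$ and all $T_z$ with $z\ne y$, the density of $T_y$ is proportional to $t^{N_{y-1}+N_y}e^{-2t}q_t(\xi_y)$, by \eqref{Kk}. It vanishes at $0$ and at $\infty$. Integrating its derivative, we get
\begin{equation}\label{ibp}
\bE\Big[\frac{N_{y-1}+N_y}{T_y}+\psi_{\xi_y}(T_y)\,\Big|\,N,\ (T_z)_{z\ne y}\Big]=2 .
\end{equation}

Suppose that $\sum_y(1+\xi_y^2)^{-1}<\infty$, and choose $a\ge1$ such that $|\xi_y|\ge6$ for $y\ge a$. Let $\nu$ be a Gibbs measure. By \eqref{psi2} and \eqref{ibp}, $\bE[1/T_y]<\infty$ for $y\ge a$. By \eqref{Nmom} and \eqref{amos},
\[
\bE\Big[N_y\Big(\frac1{T_y}+\frac1{T_{y+1}}\Big)\Big|\,T\Big]\ge2\beta_0(2w_y)\ge2-\frac1{w_y}\ge2-\frac1{2T_y}-\frac1{2T_{y+1}} .
\]
Sum \eqref{ibp} over $a\le y\le n$, and use this bound for $a\le y<n$. Together with \eqref{psi2}, this yields
\[
\sum_{y=a}^n\Big(2\,\bE\Big[\frac1{T_y}\Big]-\frac{72}{\xi_y^2}\Big)\le\sum_{y=a}^n\bE[\psi_{\xi_y}(T_y)]\le2+\sum_{y=a}^n\bE\Big[\frac1{T_y}\Big].
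\]
Hence $\sum_{y\ge a}\bE[1/T_y]<\infty$, and so $\sum_y1/w_y<\infty$ a.s. No Gibbs measure is narrow, and $\cM_\xi=\emptyset$. \qed

\subsection{Existence}\label{ss:ex}

Fix an integer scale $b\ge1$. For an interval of sites $J$ with right endpoint $n$, and an event $E$ depending on $T_J=(T_y)_{y\in J}$, put
\[
\cZ_J(t;E)=\int_E\prod_{y\in J}b\,q_{T_y}(\xi_y)\,K(T_y,T_{y+1})\,\dd T_J,\qquad T_{n+1}=t .
\]
We call $b\,q_{T_y}(\xi_y)$ the \emph{weight} of site $y$. By \eqref{qbounds}, it is at most $\min\{b,Cb/r_y\}$, and at most $C$ when $|\xi_y|\ge b/2$.

Note that $K(r^2,\cdot)$ is the density of $|r+\zeta|^2$, where $\zeta$ has density $\pi^{-1}e^{-|\zeta|^2}$ on $\mathbb C$. An annulus of width $1$ contains a disc of diameter $1$. Together with \eqref{qbounds}, this gives the \emph{tube bound}: for any radii $\rho_y\ge1$, with $\rho_{n+1}=\sqrt t$,
\begin{equation}\label{tube}
\cZ_J\big(t;\ r_y\in[\rho_y,\rho_y+1]\ \forall y\in J\big)\ge\prod_{y\in J}\frac{cb}{\rho_y}\exp\Big(-4(\rho_y-\rho_{y+1})^2-\frac{\xi_y^2}{\rho_y^2}\Big).
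\end{equation}
Fixing a boundary value on the left of $J$ adds one more factor $K$, for which we use
\begin{equation}\label{Kbounds}
c\,(1+s+t)^{-1/2}e^{-(\sqrt s-\sqrt t)^2}\le K(s,t)\le1 .
\end{equation}
From now on $A$ is a sufficiently large absolute integer constant.

\begin{lemma}\label{l:occ}
Let $\gamma<1$ and let $n$ be large. If $\xi_n^*\le b\le n^\gamma$ and $\sqrt t\le n^\gamma$, then
\[
\nu_{n,t}\big(r_y>Ab\text{ for at least $n/20$ sites }y\in[1,n]\big)\le e^{-n}.
\]
\end{lemma}

\begin{proof}
The event $E$ in question is increasing. By Lemma~\ref{l:mono}, we may take $\xi_y=b$ on $[1,n]$, $v_0=1$ and $\sqrt t=n^\gamma$. The probability is then $\cZ_{[1,n]}(t;E)$ divided by the unrestricted integral. The numerator is at most $C^nA^{-n/20}$. For the denominator use \eqref{tube}, with radii that decrease at unit speed from $n^\gamma$ to $b$ and then stay at $b$. This gives the lower bound $c^nn^{-n^\gamma}$.
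\end{proof}

Theorem~\ref{t:exist}(2) follows from the next lemma with $t_n=0$.

\begin{lemma}\label{l:tight}
Under the hypotheses of Theorem~{\rm\ref{t:exist}(2)}, let $t_n=O(n^{2\gamma})$. Then $(\nu_{n,t_n})_n$ is tight, and each limit point is a narrow Gibbs measure.
\end{lemma}

\begin{proof}
Increase $\gamma<1$ so that $A\xi^*_{2^{j+1}}\le2^{(j-1)\gamma}$ and $\sqrt{t_n}\le(n/2)^\gamma$ for large $j$ and $n$. Define the events
\begin{align*}
E_j&=\{r_y\le2^{j\gamma}\text{ for some }y\in(2^j,2^{j+1}],\ y\le n+1\},\\
F_j&=\{r_y>A\xi^*_{2^{j+1}}\text{ for at most $2^j/10$ sites }y\in[1,2^j]\}.
\end{align*}
Condition on the largest site $y$ that realises $E_j$ and on $T_y$. Lemma~\ref{l:occ} gives $\nu_{n,t_n}(E_j\setminus F_j)\le e^{-2^j}$ for large $j$. Moreover $F_j\subset E_{j-1}$, and $E_j$ holds surely when $2^j<n+1\le2^{j+1}$. Hence, for large $j$ with $2^j\le n$,
\[
\nu_{n,t_n}(E_j\cap F_j)\ge1-\sum_{i\ge j}e^{-2^i}.
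\]
On $E_j$, the first $2^j$ coordinates are governed by some $\nu_{y-1,t}$ with $y\le2^{j+1}$ and $t\le2^{2j\gamma}$. These laws form a compact family, which proves tightness.

The sets $F_j$ are closed. So under any limit point, a.s.\ $F_j$ holds for all large $j$. On $F_j$, at least $2^j/4$ sites $y\in(2^{j-1},2^j)$ satisfy $w_y\le(A\xi^*_{2^{j+1}})^2$. Since $\sum_j2^j(\xi^*_{2^{j+1}})^{-2}=\infty$ by Cauchy condensation, \eqref{narrow} follows.
\end{proof}

\subsection{Uniqueness}\label{ss:un}

Let $\xi_y=o(\log y/\log\log y)$. Then $\cM_\xi\ne\emptyset$ by Theorem~\ref{t:exist}(2). We show, in two steps, that every narrow extremal Gibbs measure $\nu$ equals $\nu_{\min}$. Call $y$ a \emph{cut} if $N_y=0$.

\step{1.}
Let $b\ge2$ and $m=A^2b$. Suppose that $|\xi_y|\le b$ for $a<y\le a+2m$, and condition on values $r_a,r_{a+2m+1}\le Ab$. We claim that $a+m$ is a cut with probability at least $e^{-Cb\log b}$.

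Given $T$, the probability of a cut at $y$ is $1/I_0(2w_y)$, which is decreasing in $T$ and at least $e^{-2w_y}$. So we may take all lamps equal to $b$ and both boundary radii equal to $Ab$. The normalising integral is at most $C^{2m}$. Apply \eqref{tube} and \eqref{Kbounds} with
\[
\rho_{a+m+j}=\rho_{a+m+1-j}=\sqrt{bj},\qquad1\le j\le m .
\]
Both $\sum_y(\rho_y-\rho_{y+1})^2$ and $\sum_yb^2/\rho_y^2$ are $O(b\log b)$, and $w_{a+m}=O(b)$ in this tube. The claim follows.

\step{2.}
If the series in \eqref{narrow} diverges, then $r_{n+1}\le n^{2/3}$ infinitely often. So, by \eqref{limit}, $\nu_{n,t_n}\to\nu$ along a subsequence with $\sqrt{t_n}\le n^{2/3}$. Take $b=\max\{2,\xi_n^*\}$, so that $b\log b=o(\log n)$.

Outside the event of Lemma~\ref{l:occ}, at least $n/3$ sites $a\in[n/2,n-2m-1]$ satisfy $r_a,r_{a+2m+1}\le Ab$. Some residue class modulo $2m+1$ contains at least $n/(6m+3)$ of them. Given the local times on a residue class, the windows in between are independent. Step~1 and a union bound over the classes give
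\[
\nu_{n,t_n}\big(\text{no cut in }[n/2,n]\big)\le e^{-n}+(2m+1)\big(1-n^{-o(1)}\big)^{n/(6m+3)}\to0 .
\]
Since $K_0(s,t)=e^{-t}K(s,0)$, given that the last cut is at $y$, the vector $(T_0,\dots,T_y)$ has law $\nu_{y,0}$. These laws converge to $\nu_{\min}$, so $\nu=\nu_{\min}$. \qed

\section{The phase transition}\label{s:pt}

In Section~\ref{ss:con} we build the configuration and reduce Theorem~\ref{t:unique}(2) to a statement about a single gap. Section~\ref{ss:tools} provides two tools, and Section~\ref{ss:prop} proves that statement.

\subsection{Construction}\label{ss:con}

Let $L\ge3$ be an integer, to be fixed in Section~\ref{ss:tools}. For constants $D$ and $k_0$ to be chosen below, and $k\ge k_0$, put
\[
b_k=\lceil D\log k\rceil,\qquad\ell_k=\lfloor b_k(\log b_k)^{-3/5}\rfloor .
\]
For large $k_0$ we have $b_{k+1}-b_k\in\{0,1\}$. Define sites by
\[
z_{k_0}=0,\qquad x_{k+1}=z_k+Lb_k,\qquad z_{k+1}=x_{k+1}+\ell_{k+1}.
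\]
On the \emph{stretch} $z_k\le y\le x_{k+1}$, $y\ge1$, set $\xi_y=b_k$. On the \emph{gap} $x_k<y<z_k$ the lamps take values in $\{0,\dots,b_k\}$, to be chosen by induction on $k$. Whatever the choice, $\xi_y=O(\log y)$.

Fix $k>k_0$, and abbreviate $b=b_k$, $\ell=\ell_k$, $x=x_k$, $z=z_k$ and $x'=x_{k+1}$. Let $P_u=\nu_{x'-1,(ub)^2}$ be the law given $r_{x'}=ub$. It does not depend on the later gaps. The odds of a high against a low value at $z$ are
\[
\mathcal O(u)=\frac{P_u(r_z\ge0.5b)}{P_u(r_z\le0.1b)} .
\]

\begin{proposition}\label{p:gap}
There are absolute constants $L$, $b_*$ and $c_*\in(0,1]$ such that the following hold for $b\ge b_*$, whatever the lamps in the earlier gaps. Parts {\rm(a)--(c)} hold for any lamps in the $k$-th gap.
\begin{itemize}
\item[(a)] Given any value $r_z\ge0.5b$, the probability of $r_x<0.4b$ is at most $e^{-b}$. Given any value $r_z\le0.1b$, the probability of $r_x>0.15b$ is at most $e^{-b}$.
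\item[(b)] $P_u(0.1b<r_z<0.5b)\le e^{-c_*b}$ for all $u\ge0$.
\item[(c)] $\mathcal O(0.4)\ge e^{c_*b}\,\mathcal O(0.3)$ and $\mathcal O(0.2)\le e^{-c_*b}\,\mathcal O(0.3)$.
\item[(d)] The lamps in the $k$-th gap can be chosen so that $\frac14\le\mathcal O(0.3)\le1$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~{\rm\ref{t:unique}(2)}]
Take $D=2/c_*$ and $k_0$ large, and fill the gaps one after another according to (d). Call $x_k$ \emph{high} if $r_{x_k}\ge0.4b_{k-1}$, and \emph{low} if $r_{x_k}\le0.2b_{k-1}$.

Suppose that $x_{k+1}$ is high. By monotonicity, (c) and (d), the probability of $r_z\le0.1b$ is at most $4e^{-c_*b}$. By (a) and (b), $x_k$ is then high except with probability $6e^{-c_*b}\le6k^{-2}$. In the same way, if $x_{k+1}$ is low, then $x_k$ is low except with probability $6k^{-2}$. We may assume that $\sum_{k>k_0}6k^{-2}\le\frac13$.

Now impose the boundary value $r_{x_k}=0.4b_{k-1}$, respectively $r_{x_k}=0$, and let $k\to\infty$. By Lemma~\ref{l:tight}, subsequences converge to narrow Gibbs measures $\nu^+$ and $\nu^-$. The site $x_{k_0+1}$ is high with probability at least $\frac23$ under $\nu^+$, and low with probability at least $\frac23$ under $\nu^-$. So $\nu^+\ne\nu^-$. By Theorem~\ref{t:class}, $\cH_\xi$ has more than one element, and hence so does $\cM_\xi$.
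\end{proof}

\subsection{Two tools}\label{ss:tools}

The first tool limits the influence of everything that lies far to the left.

\begin{lemma}\label{l:left}
Let $J=(a_0,n]$ with $a_0\ge b$ and $\xi^*_{a_0}\le b$, and let $U=\{r_{a_0+1}\in[b,b+1]\}$. For every increasing event $E$ depending on $T_J$,
\[
\nu_{n,t}(E)\le e^{Cb}\,\frac{\cZ_J(t;E)}{\cZ_J(t;U)} .
\]
\end{lemma}

\begin{proof}
Let $a$ be the largest site in $[1,a_0-b]$ with $r_a\le Ab$, and $a=0$ if there is none. Put $m=a_0-b-a$. By Lemma~\ref{l:mono}, the contribution of a given value of $a$ is at most the probability of the increasing event
\[
E\cap\{r_y>Ab\text{ for }a<y\le a+m\}
\]
in a modified system. That system has $\xi_y=b$ on $(a,a_0]$, and it has $r_a=Ab$ if $a\ge1$, or $v_0=1$ if $a=0$.

The numerator of this probability is at most $\cZ_J(t;E)\,C^b(C/A)^m$. The denominator is at least $\cZ_J(t;U)\,c^me^{-C'b}$, where only $C'$ depends on $A$. To see this, use \eqref{tube} and \eqref{Kbounds}, with radii equal to $b$ on the $m$ sites next to $J$ and rising linearly to $Ab$ over the remaining $b$ sites. For $A\ge2C/c$ we can sum over $m$.
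\end{proof}

The second tool gives the exponential order of the integral over a stretch. By \eqref{lclt}, the weight of a lamp $j\in\{b-1,b\}$ at radius $\rho b$ converges to $e^{-V(\rho)}$, uniformly in $\rho$, where
\[
V(\rho)=\log\rho+\frac1{4\rho^2}+\frac12\log(4\pi).
\]
This function decreases strictly up to $\rho_*=1/\sqrt2$ and increases afterwards.

To \emph{flatten} such a site means to replace $q_t(j)$ by $q_{t\vee(b/10)^2}(j)$. By \eqref{psi1}, $q_t(j)$ increases in $t$ for $t\le(b/10)^2$, so flattening lowers the weight for $\preceq$. Flattened weights are bounded below by a constant for $r\le2b$. They converge uniformly to $e^{-\tilde V}$, with $\tilde V(\rho)=V(\rho\vee0.1)$. Put
\[
S(\rho,\rho')=\inf\Big\{\int_0^L\big[\dot\phi^2+V(\phi)\big]\colon\ \phi\ge0,\ \phi(0)=\rho,\ \phi(L)=\rho'\Big\},
\]
and define $\tilde S$ in the same way from $\tilde V$.

\begin{lemma}\label{l:lap}
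Let $m=(L+o(1))b$. Let $M(r,r')$ be the integral of $\prod_{y=0}^{m-1}K(T_y,T_{y+1})$ times the weights of the sites $0<y<m$, with $r_0=r$, $r_m=r'$ and lamps in $\{b-1,b\}$. Then
\[
b^{-1}\log M(\rho b,\rho'b)\to-S(\rho,\rho')\qquad\text{for }\rho,\rho'>0 .
\]
If all sites are flattened, then the limit is $-\tilde S(\rho,\rho')$, uniformly on compact subsets of $[0,\infty)^2$.
\end{lemma}

\begin{proof}
By the Gaussian description of $K$, the quantity $M(r,r')$ is the average over $\theta\in[0,2\pi]$ of
\[
m^{-1}\exp\big(-|r-r'e^{i\theta}|^2/m\big)\ \bE\prod_{0<y<m}(\text{weight at radius }|B_y|),
\]
where $B$ is a complex Brownian bridge of duration $m$ from $r$ to $r'e^{i\theta}$. This bridge is a linear function plus a centred bridge. So, along any sequence on which $(\rho,\rho',\theta)$ converges, Schilder's theorem \cite[Theorem~5.2.3]{DZ} gives a large deviation principle at speed $b$ for $B_{b\,\cdot}/b$. Its rate, added to the exponent of the prefactor, is $\int|\dot\phi|^2$. This is at least the same integral for $|\phi|$, with equality for radial paths.

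For the upper bound, dominate the weights by $e^{-V}+\varepsilon$ and apply Varadhan's lemma \cite[Theorem~4.3.1]{DZ}. Then let $\varepsilon\downarrow0$, using that the rate has compact level sets. For the lower bound, keep $\theta$ near $0$ and the rescaled bridge near a minimiser. A minimiser for $S$ stays above $\min\{\rho,\rho',\rho_*\}$, because $V$ decreases on $(0,\rho_*]$. So the weights converge in ratio near it. The flattened case is the same, with $\tilde V$ finite everywhere.
\end{proof}

We now fix $L$ so large that
\begin{equation}\label{well}
\inf_{\rho\le0.5}\tilde S(0,\rho)>\tilde S(0,\rho_*).
\end{equation}
To see that this is possible, subtract a constant so that $\tilde V(\rho_*)=0$, and put $d(\rho)=2\int_0^\rho\tilde V^{1/2}$. We have $\dot\phi^2+\tilde V\ge2|\dot\phi|\tilde V^{1/2}$, with equality when $\dot\phi=\tilde V^{1/2}$. Hence $\tilde S(0,\rho_*)\to d(\rho_*)$ as $L\to\infty$. Choose $\rho_1\in(0.5,\rho_*)$ with $2d(\rho_1)-d(0.5)>d(\rho_*)$. A path from $0$ to $\rho\le0.5$ costs at least $2d(\rho_1)-d(0.5)$ if it reaches $\rho_1$, and at least $L\tilde V(\rho_1)$ otherwise.

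\subsection{Proof of Proposition~\ref{p:gap}}\label{ss:prop}

There are five steps. Write $\Lambda=\log b$. All estimates are for $b\to\infty$, uniformly in the lamps of the gaps.

\step{1. The radius hardly changes across a gap.}
Let $\Delta_\delta$ be the event that $|r_y-r_z|\ge\delta b$ for some $y\in[x,z)$. Each weight is at most $b$. So the Gaussian maximal inequality gives, for every $t$ and every fixed $\delta>0$,
\begin{equation}\label{jump}
\cZ_{[x,z)}(t;\Delta_\delta)\le4b^\ell e^{-\delta^2b^2/(2\ell)}\le4\exp\big(b\Lambda^{2/5}-\tfrac12\delta^2b\Lambda^{3/5}\big).
\end{equation}
This is smaller than $e^{-Cb}$ for every $C$. If $r_z\ge0.1b$ and $\delta\le0.05$, then outside $\Delta_\delta$ the weights in $[x,z)$ are bounded above. If also $r_z\le b$, then they are bounded below, and their product is $e^{O(\ell)}=e^{o(b)}$.

\step{2. Part (a).}
By monotonicity it suffices to treat $r_z=0.5b$ and $r_z=0.1b$.

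In the first case the event is decreasing. So we may set $T_{x-b}=0$ and flatten the sites in $(x-b,x)$. The numerator is at most $C^b$ times \eqref{jump} with $\delta=0.05$. The denominator is at least $e^{-Cb}$: use a tube that stays at $0.5b$ in the gap and then descends linearly to $1$.

In the second case the event $E$ is increasing, and we apply Lemma~\ref{l:left} with $J=(x-b,z)$. Again $\cZ_J(t;E)$ is at most $C^b$ times \eqref{jump}. A tube that stays at $0.1b$ in the gap and then rises linearly to $b$ gives $\cZ_J(t;U)\ge e^{-Cb}$.

\step{3. Part (b).}
We bound the larger quantity $P_u(r_z<0.5b\mid r_z>0.1b)$. It can only increase when the marginal density of $T_z$ is lowered for $\preceq$. By Lemma~\ref{l:mono}, we may therefore set $T_{z_{k-1}}=T_{x'}=0$ and flatten the interiors of the two stretches next to the gap.

Let $r_z=\rho b$ with $\rho\in[0.1,1]$. By Lemma~\ref{l:lap}, the integral over the sites to the right of $z$ is $\exp(-b\tilde S(0,\rho)+o(b))$, uniformly in $\rho$. The same holds for the integral over the sites to the left of $z$. Indeed, by Step~1 we may restrict to $|r_x-r_z|<\delta b$ with $\delta$ arbitrarily small, the gap contributes a factor $e^{o(b)}$, and $\tilde S$ is continuous. The weight of $z$ itself is of order $1$. Comparing $\rho\in(0.1,0.5)$ with $r_z\in[\rho_*b,\rho_*b+1]$ and using \eqref{well}, we obtain (b).

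If all lamps in the gap equal $b$, then we may flatten the sites of $[x,z]$ as well. Lemma~\ref{l:lap} then applies for all $\rho\in[0,1]$, and the same argument shows that
\begin{equation}\label{full}
P_u(r_z<0.5b)\le e^{-cb}\qquad\text{when all lamps in the gap equal }b .
\end{equation}

\step{4. Part (c).}
Let $M$ be the integral over the stretch between $z$ and $x'$. The density of $T_z$ under $P_u$ is proportional to $v_z(T_z)M(r_z,ub)$. For $u_1<u_2$, the ratio $M(r,u_2b)/M(r,u_1b)$ is non-decreasing in $r$. Hence
\[
\frac{\mathcal O(u_2)}{\mathcal O(u_1)}\ge\frac{M(0.5b,u_2b)\,M(0.1b,u_1b)}{M(0.5b,u_1b)\,M(0.1b,u_2b)} .
\]
By Lemma~\ref{l:lap}, it remains to show that, for $0<u_1<u_2$,
\begin{equation}\label{twist}
S(0.1,u_2)+S(0.5,u_1)>S(0.1,u_1)+S(0.5,u_2).
\end{equation}
Let $\phi_1$ and $\phi_2$ be minimisers for the two terms on the left. The paths $\phi_1\wedge\phi_2$ and $\phi_1\vee\phi_2$ have the same total action as $\phi_1$ and $\phi_2$, and they have the endpoints on the right. This gives \eqref{twist} with $\ge$. In case of equality, $\phi_1\wedge\phi_2$ would be a minimiser, hence a positive solution of $2\ddot\phi=V'(\phi)$. So is $\phi_1$, and the two agree near $0$. They would then agree everywhere, which is false at $L$.

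\step{5. Part (d).}
We first show that $\mathcal O(0.3)\le1$ when all lamps in the gap are $0$. Apply Lemma~\ref{l:left} with $J=(x-b,x')$, $t=(0.3b)^2$ and $E=\{r_z>0.1b\}$. The weights outside the gap are bounded, so Step~1 gives $\cZ_J(t;E)\le e^{Cb}$.

To bound $\cZ_J(t;U)$ from below, use \eqref{tube} with the following radii, read from right to left:
\begin{itemize}
\item stay at $0.3b$, then descend linearly to $b\Lambda^{-1/2}$ over the last $\lfloor b\Lambda^{-1/4}\rfloor$ steps before $z$;
\item descend linearly to $1$ in the first third of the gap, stay at $1$ in the second third, and rise linearly to reach $b\Lambda^{-1/2}$ at $x$;
\item rise linearly to $b$ over the next $\lfloor b\Lambda^{-1/4}\rfloor$ steps, and stay there.
\end{itemize}
Both $\sum_y(\rho_y-\rho_{y+1})^2$ and $\sum_y\xi_y^2/\rho_y^2$ are $O(b\Lambda^{1/4})$, while $\prod_y(cb/\rho_y)\ge e^{-Cb}b^{\ell/3-2}$. Since $\ell\log b\sim b\Lambda^{2/5}$, we get $\cZ_J(t;U)\ge\exp(\frac14b\Lambda^{2/5})$. Thus $P_{0.3}(E)\to0$, and so $\mathcal O(0.3)\le1$.

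On the other hand, \eqref{full} gives $\mathcal O(0.3)>1$ when all lamps in the gap equal $b$. Pass from the full gap to the empty gap by lowering one lamp by one unit at a time. Lowering $\xi_y$ from $j$ to $j-1$ multiplies the unnormalised mass of an event that depends only on $T_z$ by the conditional mean of $q_{T_y}(j-1)/q_{T_y}(j)$ given that event. This ratio lies between $1$ and $\psi_j(T_y)+2$. By \eqref{ibp}, its conditional mean lies in $[1,4]$. So each move changes $\mathcal O(0.3)$ by a factor in $[\frac14,4]$. We stop the first time that $\mathcal O(0.3)\le1$. \qed

\appendix

\section{Properties of the lamp heat kernel}\label{app}

We use the following facts from Amos~\cite{Am}. For $k\ge0$, the ratio $\beta_k=I_{k+1}/I_k$ is increasing on $(0,\infty)$, and
\begin{equation}\label{amos}
1>\beta_k(x)\ge\frac{x}{k+1+\sqrt{(k+1)^2+x^2}}=\frac{\sqrt{(k+1)^2+x^2}-(k+1)}{x}.
\end{equation}
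In particular, $q_t(k)$ decreases in $|k|$, and $q_t(0)$ decreases in $t$.

\begin{proposition}
For $t>0$, $k\ge0$ and $k'\ge k$,
\begin{gather}
q_{\,\cdot}(k)\preceq q_{\,\cdot}(k'),\label{qmono}\\
c\,(1+t)^{-1/2}e^{-k^2/t}\le q_t(k)\le C/\max\{1,k,\sqrt t\},\label{qbounds}\\
t\,\psi_k(t)\ge\frac{k^2}{k+4t}-1,\label{psi1}\\
\psi_k(t)\ge\frac2t-\frac{72}{k^2}\qquad\text{if }k\ge6.\label{psi2}
\end{gather}
Moreover, as $b\to\infty$ with $j/b\to1$,
\begin{equation}\label{lclt}
\sup_{\rho>0}\big|b\,q_{\rho^2b^2}(j)-e^{-V(\rho)}\big|\to0 .
\end{equation}
\end{proposition}

\begin{proof}
The relation \eqref{qmono} restates the monotonicity of the $\beta_k$. The upper bound in \eqref{qbounds} follows from $q_t(0)\asymp(1+t)^{-1/2}$ and $q_t(k)\le1/(2k+1)$. For the lower bound, \eqref{amos} gives $\beta_i(2t)\ge(1+(i+1)/t)^{-1}\ge e^{-(i+1)/t}$, and we multiply over $0\le i<k$.

Next, $\psi_k(t)=2\beta_k(2t)+k/t-2$. So \eqref{amos} gives $t\psi_k(t)\ge\sqrt{k^2+4t^2}-2t-1$, which implies \eqref{psi1}. If $k^2\ge3(k+4t)$, then \eqref{psi1} gives $\psi_k(t)\ge2/t$. Otherwise, for $k\ge6$ we have $t>k^2/24$, and then $\psi_k(t)\ge-1/t\ge2/t-72/k^2$. This proves \eqref{psi2}.

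For $\rho\ge\delta$, \eqref{lclt} is the local central limit theorem for a walk with variance $2t$. For $\rho\le\delta$, monotonicity in $|k|$ and Chebyshev's inequality give $q_t(j)\le16t/j^3$. So both terms in \eqref{lclt} are uniformly small when $\delta$ is small.
\end{proof}

\end{document}
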